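\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{re}[theorem]{Remark}
\newtheorem{pg}[theorem]{}
\newenvironment{remark}{\begin{re}\em}{\end{re}}
\newenvironment{para}[1]{\begin{pg}{\bf #1.}\em\ }{\end{pg}}
\newcommand\proof{\noindent{\em Proof.}\ \ }
\newcommand\qed{{\hspace*{\fill}Q.E.D.\vskip12pt plus 1pt}}
\newcommand\sO{{\cal O}}
\newcommand\sI{{\cal I}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\gm{{\mathfrak m}}
\newcommand\Pic{\mathop{\rm Pic}\nolimits}

\begin{document}

\title{On higher order embeddings of minimal degree,\\
and the possible orders of an embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
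In this article it is shown that the least degree of a $k$-very ample line
bundle on a projective $n$-fold is asymptotic to $2^{n-1}n!\,k$, and that the
least number of sections is asymptotic to $2^{n-1}k$. As a consequence,
$k$-spannedness and $k$-very ampleness differ even for general complete
intersections. In every dimension, a complete list is given of the values
that the orders of spannedness, of very ampleness, and of jet ampleness of a
line bundle can take together. Every triple on these lists is also attained
by the anticanonical bundle of a Fano manifold of Picard number one and of
large dimension.

\medskip
\noindent 2020 {\em Mathematics Subject Classification}. Primary 14C20, 14E25;
Secondary 14J45, 14K05, 14M10.
\end{abstract}

\section*{Introduction}

Let $L$ be a line bundle on a complex projective manifold $X$ of dimension
$n$. One can ask that the sections of $L$ separate all curvilinear schemes of
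length $k+1$, all schemes of length $k+1$, or all simultaneous jets of total
order $k$. These conditions are $k$-spannedness \cite{BFS}, $k$-very ampleness
\cite{BS1}, and $k$-jet ampleness \cite{BS2}. Each implies the one before it.
In this article we treat two basic questions about them. How small can a
$k$-very ample line bundle be? How far apart can the three notions be?

On surfaces the critical degree for the first question is about $4k$; see
\cite{BaS}, \cite{BSz}, \cite{Kn}. In any dimension, Beltrametti, Di Rocco,
and Sommese \cite{BDS} proved that $L^n\ge 2^n+k-2$ and $h^0(L)\ge 2n+k-1$ for
$k\ge2$. Secant varieties and the theory of $k$-regular maps lead to numbers
of sections of the order of $nk$; see \cite{BJJM}. As to the second question,
it is shown in \cite{BDS} that the three orders of $-K_X$ agree on Fano
threefolds with $-K_X$ $2$-very ample, except on the quartic double solid,
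where $-K_X$ is not $2$-jet ample. The first two notions agree on K3 and
Enriques surfaces \cite{Kn}, and we know of no earlier example in which they
differ.

In \S\ref{Background} we fix notation and state the known results that we use.

In \S\ref{Jets} we find the order of very ampleness that forces $l$-jet
ampleness. This extends a theorem of Langer \cite{La} for surfaces, and gives
lower bounds for $L^n$ and $h^0(L)$.

In \S\ref{Minimal} we show that abelian varieties attain these bounds
asymptotically. This gives our first main result, Theorem (\ref{Main}): over
all $k$-very ample line bundles on all $n$-folds,
$$\min L^n=2^{n-1}n!\,k+O(k^{1-1/n}),\qquad
  \min h^0(L)=2^{n-1}k+O(k^{1-1/n}).$$
For $k$-spannedness, $(n+1)(k+1)$ sections suffice.

In \S\ref{Fano} we construct Fano manifolds of Picard number one on which the
small subschemes not separated by $|-K_X|$ are prescribed in advance.

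In \S\ref{Orders} we prove our second main result, Theorem (\ref{Triples}),
which lists all the triples of orders that occur in each dimension $n\ge2$.
For example, for every $k$ there is a Fano manifold whose anticanonical bundle
is $k$-spanned but not $3$-very ample.

We do not determine the exact values of the two minima, or the best constant
for $k$-spannedness. For the role of the three notions in the study of
syzygies we refer to \cite{Ag}.

\section{Background material}\label{Background}

We work over $\C$. An $n$-fold is a smooth connected projective variety of
dimension $n$.

\begin{para}{Notation}\label{Notation}
Let $Z$ be a finite scheme. We identify $\sO_Z$ with its algebra of sections,
and write $L_Z$ for $H^0(L\otimes\sO_Z)$. We use two measures of $Z$:
\begin{enumerate}
\item[] $\ell(Z):=\dim\sO_Z$, the {\em length};
\item[] $w(Z):=\sum_{x\in Z}\min\{e\;|\;\gm_x^e\sO_{Z,x}=0\}$, the {\em width}.
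\end{enumerate}
Neither increases on passing to a subscheme. The embedding dimension of $Z$ is
the largest dimension of its tangent spaces, and $Z$ is {\em curvilinear} if
this is at most one. One has $w(Z)\le\ell(Z)$, with equality exactly when $Z$
is curvilinear.
\end{para}

\begin{para}{The three orders}\label{Three}
For a finite subscheme $Z\subset X$ let $\delta(Z,L)$ be the dimension of the
cokernel of $H^0(L)\to L_Z$. We call $Z$ {\em dependent} if $\delta(Z,L)>0$. A
scheme containing a dependent scheme is dependent. Define $s(L)$, $v(L)$,
$j(L)$ by
\begin{eqnarray*}
s(L)+2&=&\min\{\ell(Z)\;|\;Z\mbox{ dependent and curvilinear}\},\\
v(L)+2&=&\min\{\ell(Z)\;|\;Z\mbox{ dependent}\},\\
j(L)+2&=&\min\{w(Z)\;|\;Z\mbox{ dependent}\}.
\end{eqnarray*}
Then $L$ is $k$-spanned, $k$-very ample, or $k$-jet ample exactly when
$k\le s(L)$, $k\le v(L)$, or $k\le j(L)$ respectively. Clearly
$j(L)\le v(L)\le s(L)$, and each of the three numbers is positive if and only
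if $L$ is very ample.

The bundle $\sO_{\PP^N}(k)$ is $k$-jet ample \cite[Corollary (2.1)]{BS2}. Thus
forms of any degree $\ge w(Z)-1$ restrict onto a finite scheme
$Z\subset\PP^N$. The same holds for polynomials of degree $\le w(Z)-1$ when
$Z$ lies in an affine space.
\end{para}

\begin{para}{Gorenstein schemes}
A linear form $\lambda$ on $\sO_Z$, or on a free $\sO_Z$-module of rank one,
is {\em nondegenerate} if its kernel contains no nonzero submodule. On $\sO_Z$
this says that the pairing $(f,g)\mapsto\lambda(fg)$ is perfect. The scheme
$Z$ is Gorenstein if and only if such a form exists.
\end{para}

The following reduction is standard; compare \cite{BS1}, \cite{BB}.

\begin{lemma}\label{Circuit}
Every dependent scheme contains a dependent Gorenstein scheme $Z$ such that
some nondegenerate form on $L_Z$ vanishes on the image of $H^0(L)$.
\end{lemma}
\proof Take a minimal dependent subscheme $Z$, and a nonzero form $\lambda$ on
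$L_Z$ vanishing on that image. If $\lambda$ killed a nonzero submodule, it
would factor through $L_{Z'}$ for a proper subscheme $Z'$, and $Z'$ would be
dependent.\qed

\begin{para}{The Fourier--Mukai transform}\label{FM}
(See \cite[(2.2), (3.11)]{Mu} and \cite{BL}.) Let $A=\C^n/\Lambda$ be an
abelian variety with dual $\widehat A$. Write $P_\alpha$ for the line bundle
on $A$ given by $\alpha\in\widehat A$, and $P_x$ for the line bundle on
$\widehat A$ given by $x\in A$. The Fourier--Mukai transform $\Phi$ is an
equivalence between the bounded derived categories of $A$ and $\widehat A$,
and $\Phi(\sO_x)=P_x$.

Let $M$ be ample with $h^0(M)=d$, and let $\varphi_M:A\to\widehat A$ be the
associated isogeny. Then $\Phi(M)$ is a vector bundle with fibers
$H^0(M\otimes P_\alpha)$, and
\begin{equation}\label{Pull}
\varphi_M^*\Phi(M)\cong (M^{-1})^{\oplus d}.
\end{equation}
Let $E$ be the alternating form $c_1(M)$ on $\Lambda$. Then $\varphi_M$
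identifies $\widehat A$ with $\C^n/\Lambda^\vee$, where $\Lambda^\vee$ is the
dual lattice for $E$. We say that $M$ has {\em type} $(1,\ldots,1,d)$ if
$\Lambda$ has a symplectic basis $e_1,\ldots,e_n,f_1,\ldots,f_n$ with
$E(e_i,f_i)=1$ for $i<n$ and $E(e_n,f_n)=d$. A very general polarized abelian
variety of this type has Picard number one.
\end{para}

\begin{para}{Weighted complete intersections}\label{WCI}
(See \cite[\S3]{Mo}.) Let $\PP$ be a weighted projective space whose weights
have sum $\sigma$. Let $\PP^\circ$ be the set of points whose nonzero
coordinates have weights with greatest common divisor one. It is smooth, and
$\sO(1)$ is invertible on it. Assume that the zero scheme $X\subset\PP$ of $c$
forms of degree $d$ lies in $\PP^\circ$, and is smooth of dimension
$n=\dim\PP-c\ge1$. Then $X$ is connected, every section of $\sO_X(m)$ is the
restriction of a form of degree $m$, and $K_X\cong\sO_X(cd-\sigma)$. If
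$n\ge3$, then $\Pic(X)$ is generated by the ample bundle $\sO_X(1)$.
\end{para}

\section{Jet ampleness of $k$-very ample line bundles}\label{Jets}

Let $p_n(r):=\binom{n+r-1}{n}$ be the dimension of the space of polynomials of
degree $<r$ in $n$ variables. For $w\ge0$ set
$$\gamma_n(w):=p_n(\lceil w/2\rceil)+p_n(\lfloor w/2\rfloor).$$
For $w=1,2,3,4$ the values are $1$, $2$, $n+2$, $2n+2$.

For a scheme supported at one point, the next lemma belongs to Iarrobino's
theory of compressed algebras \cite{Ia}. Bernardi and Ranestad \cite{BR} used
it to show that cactus rank can be much smaller than rank, and our lower
bounds rest on the same phenomenon.

\begin{lemma}\label{Length}
A finite Gorenstein scheme $Z$ of embedding dimension $\le n$ satisfies
$\ell(Z)\le\gamma_n(w(Z))$. For each value $w\ge1$ of the width, equality is
attained.
\end{lemma}
\proof First let $\sO_Z$ be local with maximal ideal $\gm$. Put $w=w(Z)$,
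$r=\lceil w/2\rceil$, and $r'=\lfloor w/2\rfloor$. Since $\gm^w=0$, the
subspaces $\gm^r$ and $\gm^{r'}$ are orthogonal for a perfect pairing on
$\sO_Z$. Hence $\dim\gm^r\le\dim\sO_Z/\gm^{r'}$, and
$$\ell(Z)\le\dim\sO_Z/\gm^r+\dim\sO_Z/\gm^{r'}\le\gamma_n(w).$$
The difference $\gamma_n(w)-\gamma_n(w-1)$ is the number of monomials of degree
$\lceil w/2\rceil-1$, so it does not decrease with $w$. As $\gamma_n(0)=0$, we
get $\gamma_n(w)+\gamma_n(w')\le\gamma_n(w+w')$. Summing over the points of
$Z$ gives the general inequality.

For the equality let $S=\bigoplus S_i$ be the polynomial ring in $n$
variables, and put $e=\lceil w/2\rceil-1$. Choose a set $\Gamma\subset\C^n$ of
points with first coordinate $1$ such that evaluation $S_e\to\C^\Gamma$ is
bijective. Multiplying by powers of the first variable shows that
$S_i\to\C^\Gamma$ is injective for $i\le e$ and surjective for $i\ge e$. Let
$\lambda(f)$ be the sum over $\Gamma$ of the values of the part of $f$ of
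degree $w-1$. Let $R$ be the quotient of $S$ by the largest ideal contained in
$\ker\lambda$. This is a graded local Gorenstein algebra of width $w$, and
$\dim R_i$ is the rank of the pairing $\lambda(fg)$ on $S_i\times S_{w-1-i}$.
For $i\le e$ we have $w-1-i\ge e$, so this rank is $\dim S_i$. By symmetry it
is $\dim S_{w-1-i}$ for $e<i\le w-1$. Therefore
$\dim R=p_n(e+1)+p_n(w-1-e)=\gamma_n(w)$.\qed

\begin{theorem}\label{VeryJet}
Let $L$ be a very ample line bundle on an $n$-fold. Then
$$v(L)+2\le\gamma_n(j(L)+2).$$
In particular, if $L$ is $(\gamma_n(l+1)-1)$-very ample, then it is $l$-jet
ample.
\end{theorem}
\proof There is a dependent scheme of width $j(L)+2$. By Lemma (\ref{Circuit})
it contains a dependent Gorenstein scheme, and by Lemma (\ref{Length}) the
latter has length at most $\gamma_n(j(L)+2)$. The second assertion follows
because $\gamma_n$ is increasing.\qed

For $n=2$ one has $\gamma_2(l+1)-1=\lfloor l(l+4)/4\rfloor$, which is Langer's
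bound \cite{La}. Theorem (\ref{Triples}) will show that the bound is the best
possible for all $n\ge2$ and $l\ge 2$.

\begin{corollary}\label{Lower}
Let $L$ be a $k$-very ample line bundle on an $n$-fold $X$, $k\ge1$, and set
$\theta:=\left(2^{n-1}n!\,(k+2)\right)^{1/n}$. Then each of the numbers
$$j(L),\qquad (L^n)^{1/n},\qquad \left(n!\,h^0(L)\right)^{1/n}$$
is at least $\theta-n-2$.
\end{corollary}
\proof The inequality of arithmetic and geometric means gives
$n!\,p_n(r)\le(r+\frac{n-1}{2})^n$. Hence
$$\gamma_n(w)\le 2p_n(\lceil w/2\rceil)\le\frac{(w+n)^n}{2^{n-1}n!}.$$
Put $j=j(L)\ge1$. Theorem (\ref{VeryJet}) now gives $\theta\le j+n+2$.

Since $L$ generates the $j$-jets at a point $x$, we have
$h^0(L)\ge\binom{n+j}{n}\ge j^n/n!$. Let $\pi$ be the blowup of $X$ at $x$,
with exceptional divisor $F$. The schemes defined by $\gm_x^{j+1}$ and by
$\gm_x^j\gm_y$, $y\ne x$, have width $j+1$ and so are not dependent. This
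shows that $\pi^*L-jF$ is spanned on $F$ and off $F$. Therefore
$L^n-j^n=(\pi^*L-jF)^n\ge0$.\qed

\section{Embeddings of minimal degree}\label{Minimal}

The factor $2^{n-1}$ above arose from cutting the order of a jet in half. To
attain it, we cut a polarization in half on an isogenous abelian variety.
Fractional polarizations of this kind are used systematically by Jiang and
Pareschi \cite{JP}. We need the following fact.

\begin{lemma}\label{Rank}
Let $A$ be an abelian variety of Picard number one, $M$ an ample line bundle
of type $(1,\ldots,1,d)$, and $Z\subset A$ a finite scheme. For general
$\alpha\in\widehat A$, the restriction map
$H^0(M\otimes P_\alpha)\to(M\otimes P_\alpha)_Z$ has rank $\min\{d,\ell(Z)\}$.
\end{lemma}
\proof We use the notation of (\ref{FM}). Put $V=\Phi(M)$ and
$N=(\det V)^{-1}$. By (\ref{Pull}), $N$ is ample and its alternating form on
$\Lambda^\vee$ is $dE$. This form takes the value $1$ on the pair $e_n/d$,
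$f_n/d$. Thus the class of $N$ is primitive, and it generates the
N\'eron--Severi group of $\widehat A$. For a coherent sheaf $G$ on
$\widehat A$ define the integer $\deg G$ by $c_1(G)=(\deg G)\,c_1(N)$. Then
$\deg V=-1$.

Let $G\subset V$ be a subsheaf of rank $\rho>0$. By (\ref{Pull}) there is a
nonzero map $\varphi_M^*\det G\to M^{-\rho}$. So $\deg G$ is negative, and
being an integer it satisfies
\begin{equation}\label{Sub}
\deg G\le-1.
\end{equation}

The transform $W=\Phi(M\otimes\sO_Z)$ is a vector bundle of degree zero,
filtered with quotients $P_x$, $x\in Z$. The restriction maps in the statement
are the fibers of the natural map $u:V\to W$. Assume that $u$ is generically
neither injective nor surjective. Replace $Z$ by a minimal subscheme for which
$u$ is not generically surjective. The kernel of $u$ is still nonzero. Since
$Z$ has a subscheme of length $\ell(Z)-1$, the cokernel now has rank one.

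By (\ref{Sub}), the image of $u$ has degree $-1-\deg(\ker u)\ge0$. Hence the
line bundle $Q=({\rm coker}\,u)^{**}$ has degree $\le0$. The nonzero map
$W\to Q$ induces a nonzero map $P_x\to Q$ for some $x$. It follows that
$Q\cong P_x=\Phi(\sO_x)$. Since $\Phi$ is an equivalence, $W\to Q$ is the
transform of a nonzero map $M\otimes\sO_Z\to\sO_x$. The composition
$M\to M\otimes\sO_Z\to\sO_x$ is then nonzero, and so is its transform
$V\to W\to Q$. This contradicts the definition of $Q$.\qed

For $k=1$ and generic $(A,L)$ the next statement is due to Debarre, Hulek, and
Spandaw \cite{DHS}. For $n=2$ it is due to Bauer and Szemberg \cite{BSz}.

\begin{proposition}\label{Abelian}
Let $A$ be an abelian $n$-fold of Picard number one, and $L$ an ample line
bundle of type $(1,\ldots,1,d)$. If $d>2^{n-1}(k+1)$, then $L$ is $k$-very
ample.
\end{proposition}
\proof Take a symplectic basis $e_i,f_i$ for $L$. The sublattice spanned by
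$2e_1,\ldots,2e_n,f_1,\ldots,f_n$ defines an isogeny $\pi:A'\to A$ of degree
$2^n$. On it the form $c_1(L)$ is twice a form of type $(1,\ldots,1,d)$. As
$\Pic^0(A')$ is divisible, $\pi^*L\cong M^{\otimes2}$ with $M$ ample of type
$(1,\ldots,1,d)$. Note that $A'$ has Picard number one.

Assume that $L$ is not $k$-very ample. Lemma (\ref{Circuit}) gives a scheme
$Z\subset A$ of length $r$, $1\le r\le k+1$, and a nondegenerate form
$\lambda$ on $L_Z$ that kills $H^0(L)$. Put $Z'=\pi^{-1}(Z)$, and let
$\lambda'$ be the composition of $\lambda$ with the trace
$(\pi^*L)_{Z'}\to L_Z$. The trace of a global section of $\pi^*L$ is a global
section of $L$, so $\lambda'$ kills $H^0(\pi^*L)$. Since $\pi$ is \'etale,
each component of $Z'$ maps isomorphically to a component of $Z$. Hence
$\lambda'$ is nondegenerate.

For every $\alpha$, multiplication followed by $\lambda'$ is therefore a
perfect pairing
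$$(M\otimes P_\alpha)_{Z'}\times(M\otimes P_{-\alpha})_{Z'}\to\C$$
between spaces of dimension $2^nr$. The images of $H^0(M\otimes P_\alpha)$ and
$H^0(M\otimes P_{-\alpha})$ are orthogonal. For general $\alpha$ both have
dimension $\min\{d,2^nr\}$, by Lemma (\ref{Rank}). Thus
$2\min\{d,2^nr\}\le2^nr$. This gives $d\le2^{n-1}r\le2^{n-1}(k+1)$, contrary
to the hypothesis.\qed

We can now prove our first main result.

\begin{theorem}\label{Main}
For $n,k\ge1$ let $D(n,k)$ and $H(n,k)$ be the least values of $L^n$ and of
$h^0(L)$ over all $k$-very ample line bundles $L$ on all $n$-folds. Set
$\theta:=\left(2^{n-1}n!\,(k+2)\right)^{1/n}$. Then
$$\theta-n-2\le D(n,k)^{1/n}\le\theta,\qquad
  \theta-n-2\le\left(n!\,H(n,k)\right)^{1/n}\le\theta.$$
In particular, for fixed $n$ and $k\to\infty$,
$$D(n,k)=2^{n-1}n!\,k+O(k^{1-1/n}),\qquad H(n,k)=2^{n-1}k+O(k^{1-1/n}).$$
\end{theorem}
\proof The lower bounds are Corollary (\ref{Lower}). For the upper bounds take
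a very general abelian $n$-fold with a polarization $L$ of type
$(1,\ldots,1,d)$, where $d=2^{n-1}(k+1)+1$. By Proposition (\ref{Abelian}),
$L$ is $k$-very ample, and $L^n=n!\,h^0(L)=n!\,d\le\theta^n$.\qed

For $k$-spannedness far fewer sections are needed.

\begin{corollary}\label{General}
Let $k\ge2$ and $N=(n+1)(k+1)-1$. Let $X\subset\PP^N$ be a general
$n$-dimensional complete intersection of hypersurfaces of degrees $\ge k$, and
let $L=\sO_X(1)$. Then $L$ is $k$-spanned, while
$$v(L)\le\frac{n+1}{2^{n-1}}\,k+O(k^{1-1/n})$$
for fixed $n$. In particular, if $n\ge4$ and $k$ is large, then $L$ is not
$k$-very ample.
\end{corollary}
\proof A dependent scheme of length $k+1$ in $\PP^N$ lies in a linear
$\PP^{k-1}$. The curvilinear schemes of length $k+1$ in $\PP^{k-1}$ form a
family of dimension $(k+1)(k-1)$. So the dependent curvilinear schemes of that
length in $\PP^N$ depend on at most
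$$k(N-k+1)+(k+1)(k-1)=kN+k-1$$
parameters. By (\ref{Three}), each of them imposes $(k+1)(N-n)=kN+k$
conditions on the equations of $X$. Hence the general $X$ contains none of
them, and $L$ is $k$-spanned. Since $h^0(L)=(n+1)(k+1)$, the estimate for
$v(L)$ follows from Corollary (\ref{Lower}).\qed

\begin{remark}
For an explicit case take $n=8$ and $k=17$. Since $\gamma_8(4)=18$, a
$17$-very ample line bundle on an $8$-fold is $3$-jet ample. It thus has at
least $\binom{11}{3}=165$ sections. The $17$-spanned bundle of Corollary
(\ref{General}) has $162$.
\end{remark}

\section{Fano weighted complete intersections}\label{Fano}

In this section we construct embeddings by complete linear systems whose small
dependent subschemes are prescribed. They will lie in the base scheme of
$|\sO_X(1)|$ on a weighted complete intersection $X$. Such base loci on Fano
manifolds were studied by Pizzato, Sano, and Tasin \cite{PST}.

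\begin{theorem}\label{Universal}
Let $B\subset\PP^b$ be a nonempty finite scheme and let $p\ge2$ be an integer.
There are a projective manifold $X$ containing $B$, and a very ample line
bundle $L$ on $X$, such that
\begin{equation}\label{Defect}
\delta(Z,L)=\delta(Z\cap B,\sO_{\PP^b}(1))
\end{equation}
for every finite scheme $Z\subset X$ with $w(Z)\le p$. Moreover either one of
the following can be arranged:
\begin{enumerate}
\item[{\rm i)}] $\dim X$ is any given positive integer not less than the
embedding dimension of $B$;
\item[{\rm ii)}] $\Pic(X)\cong\Z$ and $K_X\cong L^{\otimes t}$, for any given
$t\in\Z$.
\end{enumerate}
For $t=-1$, $X$ is a Fano manifold and $L=-K_X$.
\end{theorem}
\proof Increasing $p$, we can assume $p\ge\ell(B)$. Put
$$q=p^2+1,\qquad d=pq,\qquad m=(p-1)q+p.$$
Choose coordinates $y_0,\ldots,y_b$ on $\PP^b$ with $y_0\ne0$ on $B$. For an
integer $a\ge1$, let $\PP$ be the weighted projective space with coordinates
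$x_1,\ldots,x_a$ of weight $1$, $y_0,\ldots,y_b$ of weight $p$, and $z$ of
weight $q$.

On the open set $U=\{y_0z\ne0\}\subset\PP^\circ$, the element $\tau=z/y_0^p$
is a unit of weight one. The functions $x_i/\tau$, $y_i/y_0$, and
$u=y_0^q/z^p$ identify $U$ with $\C^a\times\C^b\times\C^*$, because
$y_0=u\tau^p$ and $z=\tau y_0^p$. We embed $B$ in $U$ as
$\{0\}\times B\times\{1\}$.

\smallskip
{\em Construction of $X$.} Let $W_0$ be the span of $z^p-y_0^q$ and of the
forms of ordinary degree $q$ in $y$ that vanish on $B\subset\PP^b$. The latter
forms define $B$ in $\PP^b$ as a scheme, since $q\ge\ell(B)$. Let $W$ be the
sum of $W_0$ and the space of forms of weight $d$ in the ideal
$(x_1,\ldots,x_a)$. It contains $x_i^d$ and $x_iy_0^pz^{p-1}$. At a common
zero of $W$ we have $x=0$. Also $y_0\ne0$ there, as otherwise $y=0$ and $z=0$.
Thus the common zeroes of $W$ lie in $U$, and on $U$ the elements of $W$
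generate the ideal of $B$.

Choose $a$ and an integer $c\ge\dim W_0$ so that $n:=a+b+1-c$ is positive and
not less than the embedding dimension of $B$. Note that $\dim W_0$ does not
depend on $a$. For i), fix $n$ and take $a$ large. For ii), take $c$ large and
put
$$a=cd-(b+1)p-q-tm;$$
then $n$ is large too. Let $X$ be the zero scheme of $c$ general elements of
$W$.

Setting $x=0$ in these $c$ elements gives a spanning set of $W_0$. Hence
$X\cap\{x=0\}=B$ as schemes. In particular $X\subset\PP^\circ$, and the ideal
sheaf $\sI$ of $B$ in $X$ is generated by the sections $x_1,\ldots,x_a$. By
Bertini's theorem, $X$ is smooth of dimension $n$ away from $B$. At a point
$o\in B$, the differentials of the elements of $W$ span a space of dimension
$\dim\PP-\dim T_oB\ge c$. So $X$ is smooth of dimension $n$ at $o$ as well.
Put $L=\sO_X(m)$. By (\ref{WCI}), $X$ is connected and has the required
property i) or ii).

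\smallskip
{\em Sections on $B$.} A monomial of weight $m$ in $y$ and $z$ alone has
degree $\beta$ in $y$ and degree $\epsilon$ in $z$, with
$\beta p+\epsilon q=m$. Reducing modulo $p$ gives $\epsilon\equiv p-1$. Since
$m<pq$, we get $\epsilon=p-1$ and $\beta=1$. Thus the image of $H^0(L)$ in
$L_B$ is spanned by $z^{p-1}y_0,\ldots,z^{p-1}y_b$. As $z$ is a unit on $B$,
this proves (\ref{Defect}) for subschemes of $B$.

\smallskip
{\em Sections on an arbitrary $Z$.} Let $w(Z)\le p$. To prove (\ref{Defect})
it remains to show that the image of $H^0(L)$ in $L_Z$ contains $\sI L_Z$.
Write $Z=Z'\sqcup Z''$, where $Z'$ is supported on $B$ and $Z''$ is disjoint
from $B$. Note that $\sI^p\sO_{Z'}=0$.

Choose a linear form $h$ in $x$ with no zero on $Z''$. The set $\{h\ne0\}$ in
$\PP$ is an affine space, whose affine linear functions are spanned by
$x_i/h$, $y_i/h^p$, and $z/h^q$. By (\ref{Three}), $\sO_{Z''}$ is spanned by
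functions $\mu/h^e$, where $\mu$ is a product of at most $p-1$ of the
variables and $e$ is its weight. We have $e\le(p-1)q=m-p$. So $\mu h^{m-e}$ is
a section of $\sI^pL$. These sections vanish on $Z'$ and span $L_{Z''}$.

We are thus reduced to the case $Z=Z'$. For $1\le i\le p-1$ consider the forms
$$x^\nu z^{p-1-i}G(y),\qquad |\nu|=i,\qquad \deg G=ip+1,$$
where $\deg$ is the ordinary degree. They have weight $m$, because $q=p^2+1$.
By (\ref{Three}), the forms $G$ restrict onto $Z\cap B\subset\PP^b$. Now
$\sI^i\sO_Z/\sI^{i+1}\sO_Z$ is generated over $\sO_{Z\cap B}$ by the monomials
$(x/\tau)^\nu$ with $|\nu|=i$. Hence the above forms span
$\sI^iL_Z/\sI^{i+1}L_Z$. Since $\sI^pL_Z=0$, all of them together span
$\sI L_Z$. This proves (\ref{Defect}).

Finally, (\ref{Defect}) shows that no scheme of length two is dependent.
Therefore $L$ is very ample.\qed

By Lemma (\ref{Circuit}), minimal dependent schemes are Gorenstein. For a very
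ample line bundle they have length at least three. There is no other
restriction on them.

\begin{corollary}\label{Prescribe}
Let $B_1,\ldots,B_r$ be finite Gorenstein schemes of lengths $\ge3$, let $B$
be their disjoint union, and let $p\ge2$. There are a manifold $X\supset B$
and a very ample line bundle $L$ such that a finite scheme $Z\subset X$ of
width $\le p$ is dependent if and only if it contains one of the $B_i$. Either
one of the conditions {\rm i)}, {\rm ii)} of Theorem {\rm(\ref{Universal})}
can be imposed.
\end{corollary}
\proof Choose a nondegenerate form $\lambda_i$ on each $\sO_{B_i}$, and put
$T=\bigoplus\ker\lambda_i\subset\sO_B$. Let $Z\subset B$ have ideal
$J=\bigoplus J_i$. The map $T\to\sO_Z$ fails to be onto exactly when a nonzero
combination of the $\lambda_i$ vanishes on $J$. This happens exactly when
$\lambda_i(J_i)=0$ for some $i$, that is, when $B_i\subset Z$ for some $i$. In
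particular $T$ maps onto every subscheme of length $\le2$. So $T$ embeds $B$
in a projective space, and we apply Theorem (\ref{Universal}) to this
embedding.\qed

\section{The possible orders of an embedding}\label{Orders}

We now list all the triples of orders. On curves the three orders coincide, so
we assume $n\ge2$.

\begin{theorem}\label{Triples}
Let $n\ge2$, and let $j$, $v$, $s$ be positive integers. There is a line
bundle $L$ on an $n$-fold with $(j(L),v(L),s(L))=(j,v,s)$ if and only if
either
\begin{enumerate}
\item[{\rm 1)}] $j=v=s$; or
\item[{\rm 2)}] $j<v\le s$ and $v\le\gamma_n(j+2)-2$.
\end{enumerate}
There is a Fano manifold $X$ of Picard number one, of some dimension, with
$(j(-K_X),v(-K_X),s(-K_X))=(j,v,s)$ if and only if either $j=v=s$ or
$j<v\le s$.
\end{theorem}
\proof Let $(j,v,s)$ be the orders of a very ample line bundle on an $n$-fold.
We know that $j\le v\le s$, and Theorem (\ref{VeryJet}) gives
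$v\le\gamma_n(j+2)-2$. If $v<s$, a dependent scheme of length $v+2$ is not
curvilinear. Its width is then at most $v+1$, so that $j<v$. This proves that
the conditions are necessary.

For the converse we use Corollary (\ref{Prescribe}) with $p=s+2$. Let $B_1$
consist of $s+2$ reduced points. In case 1) we take $B_1$ alone, and all three
orders equal $s$.

In case 2) we have $v\ge2$. Let $B_2$ be the disjoint union of
${\rm Spec}\,\C[x,y]/(x^2,y^2)$ and $v-2$ reduced points. Let $B_3$ be a
scheme of width $j+2$ attaining equality in Lemma (\ref{Length}). The three
schemes are Gorenstein of embedding dimension $\le n$, with the following
invariants.
$$\begin{array}{c|c|c}
 & \mbox{length} & \mbox{width}\\ \hline
B_1 & s+2 & s+2\\
B_2 & v+2 & v+1\\
B_3 & \gamma_n(j+2) & j+2
\end{array}$$
By the inequalities in 2), the least width is $j+2$ and the least length is
$v+2$. Only $B_1$ is curvilinear, since the other two have length greater than
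width. Take $(X,L)$ as in Corollary (\ref{Prescribe}), with $\dim X=n$. Every
scheme of length or width at most $s+2$ is covered by that corollary, and a
subscheme of a curvilinear scheme is curvilinear. The definitions in
(\ref{Three}) now give $j(L)=j$, $v(L)=v$, and $s(L)=s$.

For the last assertion, note that $\gamma_n(j+2)\ge\gamma_n(3)=n+2$. So every
triple with $j<v\le s$ satisfies 2) for some $n$. We use the same schemes
$B_i$ as above, and impose condition ii) of Theorem (\ref{Universal}) with
$t=-1$.\qed

The triples $(1,2,k)$ and $(1,k,k)$ give the following.

\begin{corollary}
Let $k\ge3$. In every dimension $n\ge2$ there is a $k$-spanned line bundle
that is not $3$-very ample. There are Fano manifolds of Picard number one with
$-K_X$ $k$-spanned but not $3$-very ample, and others with $-K_X$ $k$-very
ample but not $2$-jet ample.
\end{corollary}

\begin{remark}
Taking $t=1$ or $t=0$ in the proof, the same triples are attained by canonical
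bundles, and by line bundles on manifolds with trivial canonical bundle. The
dimensions of all these examples are large. We do not know the least dimension
of a Fano manifold with $s(-K_X)>v(-K_X)$.
\end{remark}

\end{document}
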